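# One windmill is enough: a complete classification of the Merino–Mütze classes of diagonal rectangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asinowski and Banderier proved that diagonal rectangulations have an algebraic generating function if they avoid both windmills and any subset of four further patterns. We prove that forbidding one windmill suffices. More generally, we decide for each of the 64 subsets of these six patterns whether the generating function is algebraic, D-finite but transcendental, or not D-finite. In particular, one-sided (area-universal) rectangulations have growth rate $(7+\sqrt{17})/2$ and a generating function that is not D-finite. For guillotine diagonal rectangulations we extend algebraicity to arbitrary finite sets of patterns.

## 1. Introduction

### Definitions

A *rectangulation* of size $n$ is a tiling of a box by $n$ rectangles, no four of which meet in a point. Its *segments* are its maximal interior line segments, called *verticals* and *horizontals*.

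Merino and Mütze [MM] considered eight patterns $P_1,\dots,P_8$. Rectangulations avoiding $P_3$ and $P_4$ are called *diagonal*. They form a system of representatives for *weak equivalence*, which ignores how the endpoints on the two sides of a segment are interleaved [CSS]. We identify diagonal rectangulations with weak equivalence classes.

A vertical is a *merge* if a horizontal ends on it from the left, and a *split* if one ends on it from the right. A horizontal is a *merge* if a vertical ends on it from above, and a *split* if one ends on it from below. In a diagonal rectangulation the other six patterns, as defined in [AB], are the following.

- $P_1$, a *windmill*: verticals $v,w$ and horizontals $h,g$ with the upper end of $v$ on $h$, the right end of $h$ on $w$, the lower end of $w$ on $g$, and the left end of $g$ on $v$.
- $P_2$: the mirror image of $P_1$.
- $P_5$ (resp. $P_6$): a vertical (resp. horizontal) that is both a merge and a split.
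- $P_7$: a rectangle, possibly further partitioned, whose left side lies on a merge and whose right side lies on a split.
- $P_8$: the same with the top and bottom sides.

For $S\subseteq\{1,2,5,6,7,8\}$, let $F_S(t)=\sum f_nt^n$ count the diagonal rectangulations that avoid $P_i$ for all $i\in S$. We write $57$ for $\{5,7\}$, and so on. A mirror reflection exchanges $1\leftrightarrow2$. A quarter turn exchanges $5\leftrightarrow6$ and $7\leftrightarrow8$. So the 64 sets fall into 30 symmetry classes.

### Previous results

- The main theorem of Asinowski and Banderier [AB] says that $F_S$ is algebraic in the ten *guillotine* classes, those with $S\supseteq\{1,2\}$. They also prove algebraicity for $S=15678$ ("vortices"), and remark that some further cases are tractable.
- $S=\emptyset$ gives the Baxter numbers [ABP, CGHK].
- $S=1$ corresponds to minimal bipolar orientations, hence to Tutte's nonseparable planar maps (see [BBF]).
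- $S=5$ gives the strong-Baxter numbers, whose series is not D-finite [BGRR].
- $S=56$ gives the one-sided rectangulations. Asinowski, Cardinal, Felsner and Fusy [ACFF] bounded their growth rate above by $(7+\sqrt{17})/2$, and conjectured asymptotics with this rate and an irrational exponent.

Later work treats T-shaped patterns [AP] and general bounds on growth rates [Sa]. To my knowledge, the nature of $F_S$ had not been determined in the remaining 16 symmetry classes, which include $S=56$.

### New results

**Theorem A.** Let $S\subseteq\{1,2,5,6,7,8\}$.

1. $F_S$ is algebraic if and only if $1\in S$, or $2\in S$, or $\{7,8\}\subseteq S$.
2. $F_S$ is D-finite and transcendental for $S=\emptyset,\ 7,\ 8,\ 57,\ 68$.
3. $F_S$ is not D-finite in the remaining cases $S=5,\ 6,\ 56,\ 58,\ 67,\ 567,\ 568$.

The algebraicity proofs are effective, although we work out closed forms only in examples.

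In the transcendental cases we also determine
$$\lambda_S=\lim f_n^{1/n},\qquad \nu_S=\sup\Big\{\sigma\ge0:\ \sum f_n\lambda_S^{-n}n^\sigma<\infty\Big\}.$$
Thus $f_n$ behaves like $\lambda_S^n n^{-1-\nu_S}$ in an averaged sense. We do not claim a pointwise equivalent. The exact values are given in Section 5.3. Numerically, the new ones are:

| $S$ | $7$ | $57$ | $56$ | $67$ | $567$ |
|---|---|---|---|---|---|
| $\lambda_S$ | 6.603 | 6.357 | $(7+\sqrt{17})/2$ | 5.253 | 5.067 |
| $\nu_S$ | 2 | 2 | 1.957 | 1.704 | 1.641 |

The second theorem allows general patterns in the sense of [AP]. Such a pattern is a finite configuration of segments. It occurs in a rectangulation if there is an injection of segments that preserves directions, incidences, and the order of endpoints along each segment.

**Theorem B.** Guillotine diagonal rectangulations avoiding any finite set of such patterns, possibly together with $P_7$ or $P_8$, have an algebraic generating function.

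## 2. Encoding by words

We use the standard corner insertion ([ABP]; see also [MM, §§2.3–2.4]). A rectangulation has two *stacks*.

- The *vertical stack* consists of the left side $\mathsf W$ of the box, followed by the verticals touching the bottom side, from left to right.
- The *horizontal stack* consists of the top side $\mathsf N$, followed by the horizontals touching the right side, from top to bottom.

The *sentinels* $\mathsf W,\mathsf N$ are never removed and count neither as merges nor as splits.

The letter $V_j$, for $j\ge0$, *pops* (removes) the last $j$ horizontals from their stack, *selects* the horizontal $h$ that is now last, and appends a new vertical $v$ to the vertical stack. Geometrically, the part of the right side of the box below $h$ is pushed leftwards and becomes $v$, with a new corner rectangle on its right. The popped horizontals end on $v$. The upper end of $v$ lies on $h$, which we call the *support* of $v$. The letter $H_j$ is defined symmetrically.

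In size at least 2, exactly one of the left and top sides of the bottom-right rectangle is a whole segment, so the last insertion can be undone uniquely. Hence diagonal rectangulations of size $n$ correspond bijectively to *words* of length $n-1$ that never pop a sentinel. We identify each letter with the segment it creates. A segment is a merge if and only if its letter has $j\ge1$. It is a split if and only if a later letter selects it.

For verticals, including $\mathsf W$, let $\prec$ be the transitive closure of the relation "some rectangle has its left side on $v$ and its right side on $v'$". Define $\prec$ on horizontals likewise, from top to bottom.

**Lemma 1.** $P_7$ occurs if and only if $v\prec v'$ for some vertical merge $v$ and some vertical split $v'$. The same holds for $P_8$ and horizontals.

*Proof.* A generic horizontal line across an occurrence of $P_7$ gives such a chain of rectangles. Conversely, take a shortest chain from a merge to a split. Its inner verticals are neither merges nor splits, so each is a full side of both adjacent rectangles. The union of the chain is therefore a rectangle. ∎

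Call a segment *tainted* if some merge strictly precedes it in $\prec$. Call it *clean* if it is neither tainted nor a merge. Sentinels are clean. These properties are fixed when the segment is created. Each stack is a $\prec$-chain, so it consists of clean segments, then at most one untainted merge, then tainted segments.

Call a horizontal $h$ on the stack *open* if every rectangle that touches the right side of the box below $h$ has its left side on a clean vertical. Then:

> (∗) A new vertical is untainted if and only if the horizontal it selects is open. In particular, $V_0$ creates a clean vertical if and only if the last vertical is clean.

The *window* of a vertical merge $v$ is the factor of the word that starts with the oldest horizontal popped by $v$ and ends just before $v$. Windows of horizontal merges are defined symmetrically.

**Lemma 2.** A vertical merge $v$ is untainted if and only if the vertical stack is entirely clean just before its window, and the window contains no vertical merge.

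*Proof.* Let $h_1$ be the first letter of the window. The uppermost rectangle on the left of $v$ was the corner rectangle just before $h_1$. The other rectangles on the left of $v$ were created in the window. If the two conditions hold, the vertical stack stays clean throughout the window, so $v$ is untainted.

Conversely, let $v$ be untainted. The uppermost rectangle gives the first condition. Let $w$ be a vertical in the window. From its creation until that of $v$, some rectangle touching the right side below $h_1$ has its left side on a vertical $\succeq w$. Indeed, this holds at first and is preserved by every insertion that does not pop $h_1$. Hence $w\prec v$, and $w$ is not a merge. ∎

Given $S$, we give each horizontal a *status*.

- It is *blocked* if $6\in S$ and it is a merge, or if $8\in S$ and it is tainted.
- It is *special* if $8\in S$ and it is a merge that is not blocked.
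- Otherwise it is *free*.

Verticals are treated likewise, with $5,7$ in place of $6,8$. By Lemma 1, **a word avoids the patterns indexed by $S\cap\{5,6,7,8\}$ if and only if it never selects a blocked segment.**

## 3. One windmill suffices

**Lemma 3.** A word avoids $P_1$ if and only if, after every prefix, the last vertical is $\mathsf W$ or its support is still on the stack.

*Proof.* If $v,h,w,g$ form $P_1$, then $v$ selects $h$, $w$ pops $h$, and $g$ pops $w$ and selects $v$. So the condition fails after $g$.

Conversely, take a shortest prefix after which the condition fails. Let $v$ be the last vertical, $h$ its support, and $w$ the vertical that popped $h$. Since $w$ is younger than $v$, it has been popped by some horizontal $g$. The vertical $v'$ selected by $g$ is $v$ or was created between $v$ and $w$. So the support of $v'$ was $h$ or came after $h$ on the stack, and it is gone once $h$ is popped. Thus the condition already fails after $g$. By minimality, $g$ is the last letter of the prefix and $v'=v$. Then $v,h,w,g$ form $P_1$. ∎

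We use the following theorem. Put $\Delta Z=(Z(t,u)-Z(t,1))/(u-1)$.

**Theorem** (Notarantonio–Yurkevich [NY, Theorem 1]; also a consequence of Popescu's theorem). *Suppose that $Z_1,\dots,Z_m\in\mathbb Q[u][[t]]$ satisfy*
$$Z_i=c_i(u)+t\,Q_i(Z_1,\Delta Z_1,\dots,Z_m,\Delta Z_m,t,u)$$
*with polynomials $c_i,Q_i$ over $\mathbb Q$. Then every $Z_i$ is algebraic over $\mathbb Q(t,u)$.*

Setting $u=1$ preserves algebraicity, because an annihilating polynomial can be chosen not divisible by $u-1$.

**Proposition 4.** $F_S$ is algebraic if $1\in S$ and $2\notin S$.

*Proof.* Call a word *good* if it avoids the patterns of $S$. A *cap* is a good word whose final vertical stack is just $\mathsf W$.

**Decomposition.** The caps are the empty word and the words $\omega H$, where $\omega$ is good and $H$ selects $\mathsf W$.

Any other good word factors uniquely as $\omega V\chi$, where $V$ creates the last vertical $v$ of the final stack. Let $h$ be the support of $v$. The suffix $\chi$ does not pop $v$, and by Lemma 3 it does not pop $h$. So $\chi$ is a cap, read with sentinels $v$ and $h$. It fills the rectangle to the right of $v$ and below $h$.

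Conversely, for any good $\omega$ and any cap $\chi$, the word $\omega V\chi$ avoids $P_1$ by Lemma 3. Moreover:

- $v$ is a merge if and only if $h$ is not last in the stack of $\omega$;
- $v$ is a split if and only if $\chi$ is nonempty;
- a vertical (resp. horizontal) of $\chi$ is tainted if and only if it is tainted within $\chi$, or $v$ (resp. $h$) is not clean.

The last point holds because chains enter the rectangle filled by $\chi$ through $v$ (resp. $h$). With (∗), it follows that $\omega V\chi$ is good exactly when the following conditions hold.

1. $h$ is not blocked. If $h$ is special, then $\chi$ has no horizontal split.
2. If $5\in S$ and $\chi$ is nonempty, then $h$ is last.
3. If $7\in S$ and $\chi$ is nonempty, then $h$ is open. If in addition $h$ is not last, then $\chi$ has no vertical split.

**Finite data.** The *type* of a good word records:

- whether it is empty, and whether it is a cap;
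- whether it has a vertical merge, a vertical split, a horizontal merge, a horizontal split;
- whether its last vertical is clean;
- the status of its last horizontal, and whether this horizontal is $\mathsf N$;
- whether its stack contains a special horizontal.

The *kind* of a non-blocked horizontal $h$ on the stack records whether it is $\mathsf N$, whether it is last, and whether it is special. Let $i(h)$ be the number of free horizontals other than $\mathsf N$ on the stack, up to and including $h$. Let $q(\omega)$ be their total number.

In $\omega H$, the new horizontal is a merge if and only if $\omega$ is not a cap. It is tainted if and only if $\omega$ has a horizontal merge. So the type of $\omega$ determines the type of $\omega H$ and the difference $q(\omega H)-q(\omega)\in\{0,1\}$.

The horizontal stack of $\omega V\chi$ is that of $\omega$ up to $h$, followed by the non-sentinel part of that of $\chi$. Statuses are unchanged, except that the horizontals of $\chi$ become blocked when $h$ is special. The vertical $v$ is clean if and only if $h$ is last and the last vertical of $\omega$ is clean. So the types of $\omega,\chi$ and the kind of $h$ determine the type of $\omega V\chi$. They also decide conditions 1–3, except for the openness of $h$. Finally,
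$$q(\omega V\chi)=\begin{cases}i(h)+q(\chi)&\text{if $h$ is free,}\\ i(h)&\text{if $h$ is special.}\end{cases}$$

**Equations.** Let $Z_\tau=\sum t^{|\omega|}u^{q(\omega)}$, summed over good words of type $\tau$. Let $O_{\tau,k}=\sum t^{|\omega|}u^{i(h)}$, summed over pairs $(\omega,h)$ with $\omega$ of type $\tau$ and $h$ open, non-blocked and of kind $k$.

Fix $\omega$ and put $q=q(\omega)$. The sum of $u^{i(h)}$ over all free $h$ is $u^q+\Delta u^q$. The sentinel contributes $1$, and a last or special horizontal contributes $u^q$. So the analogue of $O_{\tau,k}$ without the openness condition is a linear combination of $Z_\tau$, $\Delta Z_\tau$ and $Z_\tau(t,1)=Z_\tau-(u-1)\Delta Z_\tau$. When condition 3 requires openness, we use $O_{\tau,k}$ instead. The decomposition therefore expresses each $Z_\tau$ as a constant plus $t$ times a polynomial in $u$ and the series $Z,\Delta Z,O$.

To get equations for the $O_{\tau,k}$, we list the open non-blocked horizontals in each case.

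- In the empty word there is only $\mathsf N$.
- In $\omega H$ they are those of $\omega$, together with the new horizontal if it is not blocked.
- In $\omega V\chi$ there are none unless $v$ is clean. Suppose that it is, so that $h$ is last and open in $\omega$. If $h$ is free, we get those of $\chi$ other than its sentinel, with $i$ increased by $q(\omega)$. If $\chi$ has no vertical merge, we also get those of $\omega$, with $i$ unchanged. There are no others, because from any vertical merge a chain of rectangles leads to the right side of the box.

In each case the new kind is determined by the old types and kinds. This gives equations of the same form for the $O_{\tau,k}$. By the theorem above, $F_S=t\sum_\tau Z_\tau(t,1)$ is algebraic. ∎

**Example.** For $S=15$, the series $Z=\sum_\tau Z_\tau$ satisfies
$$Z=1+tuZ+t(Z+\Delta Z)+t^2uZ^2 .$$
With $f=tZ$ this reads
$$F_{15}=\Phi(u,f):=uf+(u-1)\big(1+(u-1/t)f+uf^2\big).$$
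The equation $\Phi_f=0$ has a power series solution $u=1+\xi$ with $\xi=t+O(t^2)$. Differentiating the last display in $u$ shows that $\Phi_u=0$ there as well. Eliminating $t$ gives $\xi-1/\xi=f-1/f$, so $f=\xi$. Hence
$$\xi=t(1+2\xi+3\xi^2+2\xi^3),\qquad F_{15}=\xi-\xi^3-\xi^4=t+2t^2+6t^3+21t^4+81t^5+334t^6+\cdots.$$

## 4. Avoiding $P_7$ and $P_8$ suffices

Call a merge *used* if some letter of the word selects it, and *unused* otherwise.

**Proposition 5.** $F_S$ is algebraic if $\{7,8\}\subseteq S\subseteq\{5,6,7,8\}$.

*Proof.* By a *V-window* we mean the window of a used vertical merge. By Lemma 2, V-windows contain no vertical merge, so they are pairwise disjoint. *H-windows* are defined symmetrically. Call a segment *dead* if it is tainted or is an unused merge. Each stack consists of clean segments, then at most one used merge, then dead segments.

Let $q$ count the clean non-sentinel horizontals on the stack that were created outside V-windows. Define $p$ symmetrically.

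**An automaton with counters $p,q$.** For each stack, the state stores a summary: whether the stack contains a used merge, whether this merge has been selected yet, and whether the stack contains dead segments.

At an $H$-letter, the automaton may start a V-window, provided none is in progress and the vertical stack is entirely clean. It then saves the summary of the horizontal stack from before this letter. There are three sorts of $V$-letters.

- **(a)** The letter $V_0$, allowed if the last horizontal is not dead. The new vertical is clean if the vertical stack is entirely clean, and dead otherwise. If it is clean and outside an H-window, then $p$ increases by 1.
- **(b)** A used merge, allowed if a V-window is in progress. It ends the window, pops exactly the horizontals created in it, and restores the saved summary. The horizontal it selects must not be dead.
- **(c)** An unused merge, allowed if no V-window is in progress. It may select the used horizontal merge, if dead segments follow that merge. Otherwise it selects a clean horizontal and decreases $q$ by some $d\ge0$, where $d\ge1$ if the horizontal stack is entirely clean.

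The rules for $H$-letters are symmetric. The automaton checks that each merge created by (b) is selected before it is popped or the word ends, and that no window is left unfinished. If $5\in S$ (resp. $6\in S$), V-windows (resp. H-windows) are forbidden.

By Lemma 2, the words of the class correspond bijectively to the accepted runs in which $p$ and $q$ stay nonnegative.

**Each counter first rises, then falls.** The counter $q$ decreases only at unused vertical merges. We claim that no clean horizontal $h$ is created after such a merge.

Let $w$ be the latest unused vertical merge before $h$, and let $g$ be the first horizontal after $w$. Since $w$ and all verticals after it on the stack are dead, $g$ pops $w$. So $g$ is a merge. If $g$ were popped before the creation of $h$, it would be popped by a used merge. The window of that merge would contain $g$ but not $w$, and so would start at $g$. This contradicts Lemma 2, since $w$ is on the stack just before $g$. Hence $h=g$ or $g\prec h$, which proves the claim.

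The same argument applies to $p$. We build both restrictions into the automaton with two extra bits. The counters then stay nonnegative if and only if their final values are nonnegative.

**Generating functions.** Let $x_1,x_2$ mark the total increase and the total decrease of $p$, and let $y_1,y_2$ do the same for $q$. Cut each accepted run just before its first unused horizontal merge, or at its end if there is none. The series of all accepted runs, with no condition on the counters, is then a finite sum $\sum_iA_i(x_1)B_i(x_2)$. Here $A_i,B_i$ are rational power series that also depend on $t,y_1,y_2$.

The runs with final $p\ge0$ are counted by
$$R(t,y_1,y_2)=\sum_i\sum_{k\ge0}[x^k]A_i(x)\cdot[x^k]\frac{B_i(x)}{1-x}.$$
This is a sum of Hadamard products of rational series in one variable, evaluated at $x=1$. So $R$ is rational [St, §4.2].

In the same way, $F_S/t$ is the diagonal of $R/(1-y_2)$ in $(y_1,y_2)$, evaluated at 1. The diagonal of a bivariate rational series over $\mathbb Q(t)$ is algebraic [St, Theorem 6.3.3]. Both evaluations at 1 are legitimate, since the total increase of a counter is at most the exponent of $t$. ∎

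From now on, $x$ and $y$ mark the changes of $p$ and $q$, and
$$X=\sum_{d\ge1}x^{-d}=\frac1{x-1},\qquad Y=\sum_{d\ge1}y^{-d}=\frac1{y-1}.$$

**Example.** For $S=5678$ there are no windows, and no counter increases after the first merge. So $F_S/t$ is the constant term of
$$\frac{1}{1-t(x+y)}\Big(1+\frac{t(X+Y)}{1-t(2+X+Y)}\Big)(1+X)(1+Y).$$
The constant term in $x$ is $1/(1-ty-y^{-1})$. Hence $F_{5678}=t/\sqrt{1-4t}$ and $f_n=\binom{2n-2}{n-1}$.

Propositions 4 and 5, symmetry, and the guillotine case ([AB] or Theorem B) prove the "if" part of Theorem A(1).

## 5. The remaining classes

Up to symmetry, it remains to treat $\emptyset$ and $S\in\{5,56,7,57,67,567\}$. In this section $S$ is one of these six sets unless stated otherwise.

### 5.1. Transfer matrices

Put $\varepsilon=1$ for $S=7,67$, and $\varepsilon=0$ otherwise. Used vertical merges exist only when $\varepsilon=1$.

For a used vertical merge $v$, its *long move* is the factor from the start of its window to the last letter that selects $v$. Long moves are disjoint, because by Lemma 2 a later window can start only after $v$ has been popped. Every letter outside the long moves is a *move* by itself.

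Now let $p,q$ count the free non-sentinel segments on the two stacks, omitting horizontals created in the window of a long move. Between moves there are three states:

- $A$: the last vertical and the last horizontal are free;
- $B$: the last vertical is free and the last horizontal is blocked (possible only if $6\in S$);
- $C$: the last vertical is not free.

Put $\lambda=1/t$, $z=1+Y$ and $L(x)=\lambda+1-x-\lambda/x$. Note that $y=z/(z-1)$.

A long move goes from $A$ to $C$. By Lemma 2, its window is a nonempty sequence of factors $HV_0^k$ in which $H$ selects a clean vertical. If $6\in S$ and $H$ is a merge, then $k=0$. One such factor has weight
$$\alpha(x)=\frac{t(1+X)}{1-tx}=\frac1{L(x)}\quad(6\notin S),\qquad \alpha(x)=\frac t{1-tx}+tX=\frac{1-t}{L(x)}\quad(6\in S).$$

After $v$ comes a nonempty sequence of factors $V^kH$. Here each $V$ selects any free horizontal and is tainted, and $H$ selects $v$. One such factor has weight $ty/(1-tz)$ if $6\notin S$, and $ty+t^2z/(1-tz)$ if $6\in S$. In both cases this equals $\alpha(z)$. So the long moves have total weight $t\Omega$, where
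$$\Omega=\frac{\alpha(x)}{1-\alpha(x)}\cdot\frac{\alpha(z)}{1-\alpha(z)}.$$

A single-letter move is specified by the free segment it selects, and it is a merge unless that segment is last. This gives the transfer matrix $tM$. On the states $(A,C)$,
$$M_5=\begin{pmatrix}x+y(1+X)&Y\\x+y(1+X)&Y\end{pmatrix},\qquad M_{57},\,M_7=\begin{pmatrix}x+y(1+X)&Y+\varepsilon\Omega\\y(1+X)&1+Y\end{pmatrix}.$$
On the states $(A,B,C)$,
$$M_{56}=\begin{pmatrix}x+y&X&Y\\y&X&1+Y\\x&1+X&Y\end{pmatrix},\qquad M_{567},\,M_{67}=\begin{pmatrix}x+y&X&Y+\varepsilon\Omega\\y&X&1+Y\\0&1+X&1+Y\end{pmatrix}.$$

The words of the class are exactly the sequences of moves that start in $A$ at $(0,0)$ and keep $p,q\ge0$ after every letter.

A *block* is a sequence of moves from $A$ to the first return to $A$, with no condition on the counters. Let $M'$ be $M$ with the state $A$ deleted. The series $K(x,y,t)$ of blocks satisfies
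$$1-K=\frac{\det(I-tM)}{\det(I-tM')}.\tag{1}$$

### 5.2. The exponent

Following Bostan, Raschel and Salvy [BRS], we combine random walks in cones with the theory of G-functions. Our blocks have unbounded length and are constrained internally, so an additional argument is needed.

**Theorem** (Denisov–Wachtel [DW, Theorems 1 and 6, Example 2]). *Consider a centred, strongly aperiodic random walk on $\mathbb Z^2$ with all moments finite and correlation coefficient $r\in(-1,1)$. Put $\nu=\pi/\arccos(-r)$. The probability of going from $\mathbf a$ to $\mathbf b$ in $m$ steps inside the open quadrant is $(c(\mathbf a,\mathbf b)+o(1))\,m^{-1-\nu}$. The constant is positive if the walk from $\mathbf a$ and the reversed walk from $\mathbf b$ can both reach, inside the quadrant, arbitrarily distant points of a closed interior subcone.*

**Proposition 6.** Suppose that $K$ converges near a positive point $(x_0,y_0,\rho)$, and that $K=1$ and $K_x=K_y=0$ at this point. Put $r=K_{xy}/\sqrt{K_{xx}K_{yy}}$, evaluated there. Then $\lambda_S=1/\rho$ and $\nu_S=\pi/\arccos(-r)$.

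*Proof.* **Fixing the endpoint.** To any word of the class we may append a $V$ selecting $\mathsf N$, an $H$ selecting $\mathsf W$, and $H_0$. The result lies in the class and ends in state $A$ at a fixed point $\mathbf e$. This point is $(0,1)$ if $6\in S$, and $(0,2)$ otherwise.

Let $a_n$ count the words of length $n$ that end in state $A$, and let $e_n$ count those among them that end at $\mathbf e$. Then
$$e_n\le a_n\le f_{n+1}\le e_{n+3}.$$
The sequence $a_n$ is supermultiplicative, so $\lim f_n^{1/n}$ exists. Put $\nu=\pi/\arccos(-r)$. It suffices to show that $\sum e_n\rho^nn^\sigma$ converges for $0\le\sigma<\nu$ and diverges for $\sigma>\nu$.

**Random blocks.** The weights at $(x_0,y_0,\rho)$ define a probability distribution on blocks. The displacement is centred and has correlation $r$. It takes the values $(1,0)$, $(0,1)$ and $(-1,1)$, so it is nondegenerate and strongly aperiodic. Length and displacement have exponential tails. So does the total variation of the counters within a block, since each letter increases them by at most 1.

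Take independent blocks, and let $\ell_m$ be the total length of the first $m$. Let $\mathcal E_m$ be the event that these $m$ blocks lead from $(0,0)$ to $\mathbf e$ with $p,q\ge0$ throughout. Up to a constant factor,
$$\sum_n e_n\rho^nn^\sigma=\sum_m\mathbb E[\ell_m^\sigma;\ \mathcal E_m].$$
We have $\ell_m\ge m$, and for large $C$ the quantity $\mathbb E[\ell_m^\sigma;\ \ell_m>Cm]$ is exponentially small in $m$. So this sum converges if and only if $\sum m^\sigma\,\mathbb P(\mathcal E_m)$ does.

By the ordinary local limit theorem, for large $k$ each of the displacements $\pm(k,k)$ is achieved by $k^2$ blocks with probability at least $ck^{-2}$. Repeating such sequences shows that the positivity condition of Denisov and Wachtel holds at all points whose coordinates are both at least some $k_0$.

**Upper bound.** Shift by $(k_0,k_0)$ and keep the constraint only between blocks. This gives $\mathbb P(\mathcal E_m)=O(m^{-1-\nu})$, hence convergence for $\sigma<\nu$.

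**Lower bound.** Let $\mathcal G_m$ be the event that $m$ blocks lead from $(k_0,k_0)$ to itself, that all block endpoints lie in the open quadrant, and that each block has total variation at most $C\log m$. By the theorem and the exponential tails, we can fix $C$ so that $\mathbb P(\mathcal G_m)\ge c'm^{-1-\nu}$ for large $m$.

Let $\delta>0$. Choose $k$ large, and choose *finite* sets $U_\pm$ of sequences of $k^2$ blocks with displacement $\pm(k,k)$, each set having probability at least $e^{-\delta k}$. Choose an integer $d\ge k_0$ that exceeds the total variation of every sequence in $U_+\cup U_-$. Put $j=\lceil C\log m/k\rceil$, and concatenate:

1. the word $V_0^dH_0^d$;
2. $j$ elements of $U_+$;
3. a sequence of blocks in $\mathcal G_m$;
4. $j$ elements of $U_-$;
5. the three closing letters above.

The counters stay nonnegative, because part 3 starts at $(d+jk,d+jk)$. The number of blocks is $m'=m+2jk^2+\text{const}$, which is strictly increasing in $m$. By independence,
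$$\mathbb P(\mathcal E_{m'})\ge c_\delta\,m^{-1-\nu-2C\delta}.$$
This gives divergence for $\sigma>\nu+2C\delta$. Since $C$ does not depend on $\delta$, we may let $\delta\to0$. ∎

**Lemma 7.** Suppose that $\lambda_S$ and $\nu_S$ are finite and positive. If $F_S$ is D-finite, then $\nu_S$ is rational. If $F_S$ is algebraic, then $\nu_S$ is not an integer.

*Proof.* Put $\rho=1/\lambda_S$ and fix an integer $k>\nu_S$. For $0<\sigma<k$, termwise integration shows that $\sum f_n\rho^nn^\sigma$ converges if and only if
$$\int_0^\rho F_S^{(k)}(t)\,(\rho-t)^{k-\sigma-1}\,dt<\infty.$$

A D-finite series with integer coefficients and positive radius of convergence is a G-function. By the theorems of André, Chudnovsky and Katz, its minimal differential equation has only regular singularities, with rational exponents (see [BRS, §2.2]). Hence
$$F_S^{(k)}(t)\sim c\,(\rho-t)^\gamma\,|\log(\rho-t)|^l\qquad(t\uparrow\rho)$$
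with $\gamma\in\mathbb Q$. The integral criterion gives $\nu_S=k+\gamma$.

If $F_S$ is algebraic, it has a Puiseux expansion at $\rho$. The $k$-th derivative of such an expansion contains none of the exponents $-1,\dots,-k$. So $\nu_S$ is not an integer. ∎

For $S=\emptyset$, the Baxter numbers are P-recursive and satisfy $f_n\sim c\,8^nn^{-4}$ [CGHK]. So $F_\emptyset$ is D-finite, and it is transcendental because $\nu_\emptyset=3$.

### 5.3. The critical points

By (1), it suffices to find a point with the following properties:

- the entries of $M$ converge nearby;
- $M'$ has spectral radius less than $\lambda$;
- $\det(\lambda I-M)$ and its gradient in $(x,y)$ vanish.

We may then compute $r$ from the Hessian of $-\det(\lambda I-M)$, multiplied by any positive smooth function. Increasing changes of the individual variables preserve $r$, and one decreasing change reverses its sign.

Write $\theta=\arccos(-r)$, so that $\nu_S=\pi/\theta$. If $\theta/2\pi$ is a reduced fraction with denominator $m\ge3$, then $r$ has degree $\varphi(m)/2$ over $\mathbb Q$, and all its conjugates lie in $[-1,1]$.

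**Case $S=56$.** With $\xi=x-1$ and $\eta=y-1$,
$$\det(\lambda I-M)=(\lambda^2-1)\Big(\lambda-2-\xi-\frac1\xi-\eta-\frac1\eta\Big)+2\lambda+\frac\xi\eta+\frac\eta\xi .$$
At $\xi=\eta=1$ the gradient vanishes and the value is $(\lambda+1)(\lambda^2-7\lambda+8)$. Take $\lambda=(7+\sqrt{17})/2$. The spectral radius of $M'$ is $3<\lambda$.

In the variables $\log\xi,\log\eta$, the Hessian has diagonal entries $2\lambda^2-4$ and off-diagonal entries $2$. So
$$r=\frac1{\lambda^2-2}=\frac{29-7\sqrt{17}}4 .$$
Its conjugate exceeds 1, so $\nu_{56}$ is irrational.

**Case $S=5$** (recovering [BGRR]). Here
$$\det(\lambda I-M)=\lambda\Big(\lambda-2-\xi-\frac1\xi-\eta-\frac1\eta-\frac\eta\xi\Big).$$
The critical point has $\eta=1/\xi$ and $\xi^3=\xi+1$. It gives $\lambda\approx6.729$, which exceeds $M'=\xi$. We find $r=-1/(2\xi+2)$. This number has nonreal conjugates, so $\nu_5$ is irrational.

In the four remaining cases we take $\lambda=s^2$ and $x=z=s$, with $s>2$. Then $1<x,z<\lambda$ and $\alpha(s)\le(s-1)^{-2}<1$. Also, the row sums of $M'$ are less than $s+2<\lambda$. So the convergence conditions hold.

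**Cases $S=57$ and $S=7$.** Here
$$\frac{\det(\lambda I-M)}{y(1+X)}=L(x)L(z)-\lambda+1-\frac{\varepsilon}{(L(x)-1)(L(z)-1)} .$$
Since $L'(s)=0$, the gradient and the mixed second derivative vanish at $x=z=s$. The value vanishes when
$$(s-1)^4-s^2+1=\frac{\varepsilon}{s^2(s-2)^2}.$$
This equation has a root in $(2,3)$. Hence $\lambda_S=s^2$, $r=0$ and $\nu_S=2$. By Lemma 7, both series are transcendental.

**Cases $S=567$ and $S=67$.** Put $x=se^a$ and $z=se^b$. Expanding the determinant gives
$$\begin{aligned}\frac{\det(\lambda I-M)}{y(1+X)}={}&2\lambda(\lambda+1)\cosh(a+b)+2\lambda^2\cosh(a-b)\\&-2s(\lambda^2+\lambda+1)(\cosh a+\cosh b)+\lambda^3+\lambda^2+3\lambda+2\\&-\frac{\varepsilon(\lambda-1)^2}{(\lambda^2+1-2s^3\cosh a)(\lambda^2+1-2s^3\cosh b)} .\end{aligned}$$
This is invariant under $(a,b)\mapsto(-a,-b)$, so its gradient vanishes at $a=b=0$. With $Q=s^4-2s^3+1$, its value there vanishes when
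$$s^6-4s^5+5s^4-4s^3+5s^2-4s+2=\varepsilon\,\frac{(s^2-1)^2}{Q^2}.\tag{2}$$
Since $z$ is a decreasing function of $y$, the second derivatives give
$$r=\frac{s}{s^4-2s^3+s^2-s+1+\varepsilon s^2(s^2-1)^2/Q^3}.\tag{3}$$

*For $S=567$,* the left side of (2) changes sign on $[2.25,\,2.252]$. For a root in this interval, (3) gives $0.335<r<0.339$. Hence
$$3/10<\theta/2\pi<11/36.$$
The number $r$ has degree at most 6. If $\theta/2\pi$ were rational, its denominator would satisfy $\varphi(m)\le12$, and so $m\le42$. The only reduced fractions in this range with $m\le42$ are $7/23$ and $10/33$. They have $\varphi(m)=22$ and $20$. So $\nu_{567}$ is irrational.

*For $S=67$,* the difference of the two sides of (2) changes sign on $[2.29,\,2.295]$. On this interval the denominator in (3) lies between $8.42$ and $8.61$, so $0.265<r<0.273$. Hence
$$7/24<\theta/2\pi<5/17.$$
Since $Q=(s-1)(s^3-s^2-s-1)$, equation (2) shows that $s$, and hence $r$, has degree at most 12. If $\theta/2\pi$ were rational, then $\varphi(m)\le24$, and so $m\le90$. The only reduced fractions in this range with $m\le90$ are
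$$12/41,\quad17/58,\quad19/65,\quad22/75,\quad26/89.$$
They have $\varphi(m)=40,28,48,40,88$. So $\nu_{67}$ is irrational.

In both cases $\lambda_S=s^2$. By Lemma 7 and symmetry, Theorem A(3) and the "only if" part of Theorem A(1) follow.

### 5.4. The series $F_7$ and $F_{57}$ are D-finite

Consider walks on $\mathbb N$ that start at 0, with steps $+1$ of weight $t$ and steps $-d$, for any $d\ge0$, of weight $w$. Decompose them by the first step and the first return to 0. Their series $\Lambda(t,w)$ then satisfies
$$\Lambda=(1+t\Lambda)(1+w\Lambda).$$
So $\Lambda$ is algebraic and symmetric in $t,w$. Put $n_k(t)=[w^{k-1}]\Lambda$.

**Proposition 8.** For $S=57$ and $S=7$,
$$F_S=\sum_{k,l\ge1}n_k(t)\,n_l(t)\,[a^kb^l]\frac J{1-J},\qquad J=t(1-t)ab+\frac{\varepsilon t^4a^2b^2}{(1-ta)(1-tb)} .$$
In particular, $F_S$ is D-finite.

*Proof.* Prefix the word with a fictitious letter $H$ that stands for the first rectangle. A *$p$-factor* is a decrease of $p$ by any $d\ge0$, followed by any number of increments of weight $t$. A *$q$-factor* is an increment of $q$, followed by any number of decreases, each by any $d\ge0$ and of weight $t$.

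By Section 5.1, the word splits uniquely into pieces. A piece starts with a factor $HV_0^i$ outside the long moves and continues in one of two ways.

- It continues with a run of $V$-letters that is empty or starts with a merge. Subtracting the runs that start with $V_0$ shows that these runs count as $1-t$ times all runs. So the piece acts as one $p$-factor and one $q$-factor, with extra weight $t(1-t)$.
- It continues with a long move and then an arbitrary run of $V$-letters. Suppose that the long move has $j\ge1$ letters $H$ in its window and $j'\ge1$ after it. Then the piece acts as $1+j$ $p$-factors and $1+j'$ $q$-factors, with extra weight $t^{2+j+j'}$.

Thus $J$ counts pieces, with $a$ and $b$ marking the two sorts of factors. Once the sequence of piece shapes is fixed, the constraints on $p$ and on $q$ are independent. The initial decrease of $p$ and the initial increment of $q$ are fictitious. So $k$ $p$-factors contribute $n_k(t)$ and, by the symmetry of $\Lambda$, $l$ $q$-factors contribute $n_l(t)$. This proves the formula.

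Diagonals of D-finite series are D-finite [L]. In the algebraic series
$$a'\Lambda(t,a')\;b'\Lambda(t,b')\;\frac{J}{1-J},$$
take the diagonals in $(a,a')$ and in $(b,b')$. This gives a D-finite series $G(t,a,b)$ with $G(t,1,1)=F_S$. In every monomial of $G$, the exponents of $a$ and $b$ are at most that of $t$. So $F_S$ is the complete diagonal of $G/((1-a)(1-b))$, and is D-finite. ∎

This completes the proof of Theorem A.

## 6. Proof of Theorem B

The argument is in the spirit of the finite-state method for permutation classes in [BHV].

Split a guillotine diagonal rectangulation recursively along its leftmost vertical cut or its topmost horizontal cut. This gives a bijection with binary trees whose inner nodes are labelled $V$ or $H$, and in which no first child has the label of its parent. Inner nodes correspond to segments, and leaves to rectangles.

The geometry can be read from the tree.

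- The left end of a horizontal, or the left side of a rectangle, lies on its nearest $V$-ancestor that has it in the second subtree. If there is no such ancestor, it lies on the boundary. The other three directions are analogous.
- Segments that end on the same side of a given segment appear along it in in-order.
- The order between endpoints on opposite sides of a segment is prescribed by the avoidance of $P_3$ and $P_4$.

Hence containment of a fixed pattern is expressible in monadic second-order logic on the tree. This logic also expresses transitive closure, so by Lemma 1 the same holds for $P_7$ and $P_8$.

By the theorem of Thatcher and Wright [TW], every set of trees definable in this logic is recognized by a finite deterministic bottom-up tree automaton. Take such an automaton for our class, with transition function $\mu$. Let $T_\sigma(t)$ count, by leaves, the trees that evaluate to the state $\sigma$. Then
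$$T_\sigma=t\,[\sigma\text{ is the leaf state}]+\sum_{\substack{\ell\in\{V,H\},\ \sigma',\sigma''\\ \mu(\ell,\sigma',\sigma'')=\sigma}}T_{\sigma'}T_{\sigma''}.$$
This is a proper polynomial system, so every $T_\sigma$ is algebraic [St, §6.6]. The required series is the sum of $T_\sigma$ over the accepting states. ∎

## References

- [AB] A. Asinowski, C. Banderier, From geometry to generating functions: rectangulations and permutations, *Sém. Lothar. Combin.* 91B (2024), #46; arXiv:2401.05558.
- [ABP] E. Ackerman, G. Barequet, R. Pinter, A bijection between permutations and floorplans, and its applications, *Discrete Appl. Math.* 154 (2006).
- [ACFF] A. Asinowski, J. Cardinal, S. Felsner, É. Fusy, Combinatorics of rectangulations: old and new bijections, *Comb. Theory* 5(1) (2025), #14.
- [AP] A. Asinowski, M. A. Polley, Patterns in rectangulations. Part I, *Discrete Math. Theor. Comput. Sci.* 27:1 (2025), #17.
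- [BBF] N. Bonichon, M. Bousquet-Mélou, É. Fusy, Baxter permutations and plane bipolar orientations, *Sém. Lothar. Combin.* 61A (2010).
- [BGRR] M. Bouvel, V. Guerrini, A. Rechnitzer, S. Rinaldi, Semi-Baxter and strong-Baxter: two relatives of the Baxter sequence, *SIAM J. Discrete Math.* 32 (2018).
- [BHV] R. Brignall, S. Huczynska, V. Vatter, Simple permutations and algebraic generating functions, *J. Combin. Theory Ser. A* 115 (2008).
- [BRS] A. Bostan, K. Raschel, B. Salvy, Non-D-finite excursions in the quarter plane, *J. Combin. Theory Ser. A* 121 (2014).
- [CGHK] F. Chung, R. Graham, V. Hoggatt, M. Kleiman, The number of Baxter permutations, *J. Combin. Theory Ser. A* 24 (1978).
- [CSS] J. Cardinal, V. Sacristán, R. Silveira, A note on flips in diagonal rectangulations, *Discrete Math. Theor. Comput. Sci.* 20 (2018).
- [DW] D. Denisov, V. Wachtel, Random walks in cones, *Ann. Probab.* 43 (2015), 992–1044.
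- [L] L. Lipshitz, The diagonal of a D-finite power series is D-finite, *J. Algebra* 113 (1988).
- [MM] A. Merino, T. Mütze, Combinatorial generation via permutation languages. III. Rectangulations, *Discrete Comput. Geom.* 70 (2023).
- [NY] H. Notarantonio, S. Yurkevich, Systems of discrete differential equations, constructive algebraicity of the solutions, arXiv:2310.12812.
- [Sa] K. Sano, Rectangulations avoiding a pattern, arXiv:2511.22015.
- [St] R. Stanley, *Enumerative Combinatorics*, vols. 1 and 2, Cambridge University Press.
- [TW] J. Thatcher, J. Wright, Generalized finite automata theory with an application to a decision problem of second-order logic, *Math. Systems Theory* 2 (1968).
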